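# Stability of iterated and multilinear local zeta functions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the stability of the mixed norms $\||f|^{-\delta}\|_{L^{p_1}\cdots L^{p_r}}$ under small perturbations of a holomorphic function $f$. In every dimension, finiteness of such a norm is stable, and the norm is continuous, exactly when the exponents do not increase from the outer variables to the inner ones. In the same range, the semicontinuity theorem of Demailly and Kollár for plurisubharmonic functions holds in mixed norms. We prove a parallel theorem for multilinear forms with kernel $|f|^{-\delta}$, including the $L^p\to L^q$ bounds, $q\le p$, of integral operators. The method is a degeneration in a space of jets, under which the fibres of several maps can only become larger.

## 1. Introduction

This paper concerns the iterated integrals

$$(1.1)\qquad \|h\|_{\mathbf p}=\Big(\int\cdots\Big(\int |h(z_1,\dots,z_r)|^{p_r}dV(z_r)\Big)^{p_{r-1}/p_r}\cdots dV(z_1)\Big)^{1/p_1}.$$

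Here $z_j\in\mathbb C^{n_j}$, $n=\sum n_j$, $0<p_j<\infty$, and the integration is over a polydisk. The function $h$ is $|f|^{-\delta}$ for a vector $f$ of holomorphic functions, or more generally $e^{-\delta\varphi}$ for a plurisubharmonic function $\varphi$.

For $r=1$ these are local zeta functions, and their stability is well understood. It was proved by Tian [18] in two dimensions, by Phong and Sturm [15] for one-parameter deformations, and by Demailly and Kollár [5] in general, including plurisubharmonic functions. Openness and weighted versions are in [9], [10]. A proof of semicontinuity by jet schemes is due to Mustață [11].

The method of [15] integrates one variable at a time, and so produces the functions

$$(1.2)\qquad T_f(x)=\int|f(x,y)|^{-\delta}dV(y).$$

After one integration, $T_f$ has the size of a quotient of powers of holomorphic functions. Integrals of general quotients are unstable, and Section 7 of [15] raises the problem of finding what distinguishes those which actually occur. A natural test is whether the $L^b$ integrability of $T_f$ is stable. If $b$ is an integer, $\int T_f^b$ is a local zeta function on a fibre product, and [5] applies. Interpolation between integers does not recover the sharp exponents for other $b$.

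Our first result decides this question for any number of iterations. Let $c_{\mathbf p}(\varphi)$ be the supremum of the $\delta$ for which $e^{-\delta\varphi}\in L^{\mathbf p}$ near the origin.

**MAIN THEOREM.** *Let $B\subset\mathbb C^n$ be a polydisk centered at $0$, and assume $p_1\ge p_2\ge\cdots\ge p_r$.*

(i) *Let $f$ be a vector of holomorphic functions with $|f|^{-\delta}\in L^{\mathbf p}(B)$, and let $B'\Subset B$. Then $|g|^{-\delta}\in L^{\mathbf p}(B')$ for all holomorphic $g$ with $\sup_B|g-f|$ small, and $g\mapsto|g|^{-\delta}\in L^{\mathbf p}(B')$ is continuous at $f$.*

(ii) *Let $\varphi$ be plurisubharmonic on $B$, and let $0<\delta<c_{\mathbf p}(\varphi)$. There is a neighborhood $B'$ of $0$ such that $e^{-\delta\varphi_\nu}\to e^{-\delta\varphi}$ in $L^{\mathbf p}(B')$ whenever the $\varphi_\nu$ are plurisubharmonic and tend to $\varphi$ in $L^1_{\rm loc}(B)$. In particular, $c_{\mathbf p}$ is lower semicontinuous.*

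*If $p_j<p_{j+1}$ for some $j$, both statements are false.*

The method also applies to projections which are not nested. Let $\pi_j:(\mathbb C^n,0)\to\mathbb C^{d_j}$, $1\le j\le r$, be holomorphic submersions. For a kernel $h\ge0$ supported near $0$, put

$$(1.3)\qquad \mathcal N(h)=\sup\Big\{\int h\prod_{j=1}^r|u_j\circ\pi_j|\,dV:\ \|u_j\|_{L^{p_j}}\le1\Big\}.$$

Let $c_{\mathcal N}(\varphi)$ be the supremum of the $\delta$ with $\mathcal N(e^{-\delta\varphi}1_U)<\infty$ for some neighborhood $U$ of $0$. We write $|E|$ for Lebesgue measure and $\mathcal N(E)$ for $\mathcal N(1_E)$.

**THEOREM 1.** *Assume $\sum1/p_j\le1$.*

(i) *If $0<\delta<c_{\mathcal N}(\log|f|)$, there is a neighborhood $B'$ of $0$ on which $|g|^{-\delta}\to|f|^{-\delta}$ in the norm $\mathcal N$, as $g$ tends to $f$ uniformly on $B$ through holomorphic vectors.*

(ii) *Statement* (ii) *of the Main Theorem holds for $\mathcal N$, provided that for some $\kappa>0$ and all sets $E$ near $0$,*

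$$(1.4)\qquad \mathcal N(E)\le C|E|^\kappa .$$

By Hölder's inequality, (1.4) holds when $\sum 1/p_j<1$. It also holds for the $L^p\to L^q$ norm of the operator with kernel $h(x,y)$, for $1<q\le p<\infty$. Thus the critical exponent for the boundedness of

$$u\longmapsto\int e^{-\delta\varphi(x,y)}u(y)\,dV(y)$$

from $L^p$ to $L^q$ is lower semicontinuous in $\varphi$, in all dimensions. The uniform estimates for real sublevel set operators in [3], [14] are stated in terms of a nonvanishing derivative or a Newton polyhedron. Theorem 1 reaches every exponent below the true critical one, whatever the singularity. Our method does not reach the $L^p$-improving range $\sum1/p_j>1$.

Here is the idea of the proof. Both norms are governed by products of *fibre volumes* $|E|/|\pi_jE|$, and our hypotheses say that these occur with nonnegative exponents. A sublevel set with large fibres gives a variety of jets. As the perturbation tends to zero, this variety has a limit of the same dimension, whose images can only lose dimension. Its fibres can therefore only gain dimension.

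The rescaling of jets is the one used in [11], and the passage from varieties of jets to valuations goes back to [7]. Fibre volumes are familiar from the work of Tao and Wright [17]. For two blocks of variables, the exponent of Section 3 has the form of a threshold for an adjoint foliated structure, as in [4], [13].

Section 2 reduces the two norms to fibre volumes. Section 3 contains the degeneration, and Section 4 applies it to sublevel sets. The two theorems above are proved in Sections 5 and 6. Section 7 gives consequences for distribution functions, including the real case.

## 2. Algebraic estimates and fibre volumes

A. *Definable sets.* "Definable" refers to the o-minimal structure generated by the restricted analytic functions and the real powers. We use the following standard facts [6].

- In a definable family, the number of connected components is bounded, and definable maps have definable sections.
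- In a definable family of subsets of dimension $\le k$ of a fixed ball, the $k$-dimensional measures are bounded. This follows from the Cauchy–Crofton formula.
- A definable function of $\alpha>0$ either vanishes near $0$ or is asymptotic to $c\alpha^\beta$ with $c\ne0$.

We also use the Yomdin–Gromov lemma in the form given by Pila and Wilkie [16]. Given $k$, each $N$-dimensional member of a definable family of subsets of a ball is the union of the images of boundedly many maps on $(0,1)^N$. These maps belong to a definable family and have bounded $C^k$ norms.

Integrals need not be definable. The next lemma, a coarse version of the algebraic estimates of [15], shows that their sizes nearly are.

**LEMMA 2.1.** *Let $H(x,y)\ge0$ be bounded and definable, with $y$ in a fixed cube. There is a definable function $H^*(x)$ such that, for $0<\eta<1$,*

$$(2.1)\qquad H^*(x)\le\int H(x,y)\,dy,\qquad \int H(x,y)^{1-\eta}dy\le C_\eta H^*(x)^{1-\eta}.$$

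*Proof.* For one real variable $y$, let $H^*(x)=\sup_I|I|\inf_IH(x,\cdot)$, the supremum being over intervals. The first inequality is clear. The set $\{y:H>\lambda\}$ is a union of boundedly many points and intervals, each of length at most $H^*/\lambda$. Integration in $\lambda$ gives the second inequality. For several variables, iterate. $\square$

B. *Fibre volumes.* From now on $\mathcal N$ denotes either the norm (1.1) with $p_1\ge\cdots\ge p_r$, or the norm (1.3) with $\sum1/p_j\le1$. In the second case we shrink $B$ so that each $\pi_j$ is part of a coordinate system on $B$. Let $\pi_0$ be the map to a point, with $d_0=0$ and $|\pi_0E|=1$. We attach weights to $\mathcal N$ as follows.

- For (1.1), let $\pi_j(z)=(z_1,\dots,z_j)$ and $\theta_j=1/p_{j+1}-1/p_j$ for $0\le j<r$, where $1/p_0=0$.
- For (1.3), let $\theta_j=1/p_j$ for $j\ge1$, and $\theta_0=1-\sum1/p_j$.

In both cases all $\theta_j\ge0$. For a definable set of positive measure, set

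$$(2.2)\qquad V(E)=\prod_j\Big(\frac{|E|}{|\pi_jE|}\Big)^{\theta_j}.$$

The functional $\mathcal N$ is monotone, and $\mathcal N^\tau$ is countably subadditive for $\tau=\min(1,p_r)$. We claim that

$$(2.3)\qquad V(E)\le\mathcal N(E).$$

For (1.3), take $u_j$ to be the normalized characteristic function of $\pi_jE$. For (1.1), let $h_j(z_1,\dots,z_j)$ be the mixed norm of $1_E$ in the remaining variables. It is supported in $\pi_jE$, so Hölder's inequality gives

$$\|h_{j-1}\|_{L^{p_j}}=\|h_j\|_{L^{p_j}}\ge|\pi_jE|^{-\theta_j}\|h_j\|_{L^{p_{j+1}}}\qquad(1\le j<r).$$

Since $\|h_{r-1}\|_{L^{p_r}}=|E|^{1/p_r}$ and $\sum\theta_j=1/p_r$, we obtain (2.3).

C. *The reverse inequality.*

**LEMMA 2.2.** *Assume $\theta_0>0$. Let $\mathcal S$ be a definable family of subsets of a closed polydisk $K\subset B$, and let $A,\varepsilon>0$. There is a definable family $\mathcal E$ with the following property. If $\alpha$ is small, $S\in\mathcal S$ and $\mathcal N(S)\ge\alpha^A$, then $S$ contains a set $E\in\mathcal E$ with $V(E)\ge\alpha^\varepsilon\mathcal N(S)$.*

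*Proof.* Fix $L>2A/\theta_0$, and let $\eta$ be small. We write $X\lesssim Y$ if $X\le C_\eta\alpha^{-C\eta}Y$ with $C$ independent of $\eta$, and $X\approx Y$ if also $Y\lesssim X$. It suffices to find $E$ with $\mathcal N(S)\lesssim V(E)$. All our constructions are definable in $S$ and $\alpha$.

*Case 1. The norm* (1.1). Apply Lemma 2.1 to the fibres of $S\to\pi_{r-1}S$. Partition $\pi_{r-1}S$ according to whether $H^*\le\alpha^L$, and otherwise according to the interval $(\alpha^{(i+1)\eta},\alpha^{i\eta}]$ containing $H^*$. Treat each piece in the same way over $\pi_{r-2}$, and continue.

This divides $S$ into boundedly many sets $E$. For each $E$ and $j$, the fibres of $\pi_jE\to\pi_{j-1}E$ (with $\pi_r$ the identity) either all have volume $\le C\alpha^{L/2}$, or all have volume $\approx v_j$ for some number $v_j$. If the first alternative occurs for some $j$, then $\mathcal N(E)\le C\alpha^{L\theta_0/2}$, which is negligible. Otherwise $\mathcal N(E)\approx\prod v_j^{1/p_j}\approx V(E)$. Subadditivity finishes this case.

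*Case* 2. *The norm* (1.3). We construct weights for Schur's test by the iteration of Gagliardo [8] and Boyd [2], stopped after boundedly many steps. Products run over $j\ge1$, and we regard a function of $\pi_j(z)$ as a function of $z$.

For a bounded definable $\rho\ge0$ on $S$, let $\pi_{j*}\rho$ be the density of the image of $\rho\,dV$. Lemma 2.1, in coordinates adapted to $\pi_j$, gives a definable function $G_j[\rho]\approx\alpha^L+\pi_{j*}\rho$ on $\pi_jK$, with values in $[\alpha^L,C]$. Put

$$\rho_0=1_S,\qquad\rho_{k+1}=1_S\prod G_j[\rho_k]^{\theta_j},\qquad D_k=\sup_S|\log(\rho_{k+1}/\rho_k)|.$$

Then $D_0\le L\log(1/\alpha)+C$. Since $\pi_{j*}$ is linear and positive,

$$D_{k+1}\le(1-\theta_0)D_k+C\eta\log(1/\alpha)+C_{\eta,k}.$$

After a number of steps depending only on $\eta$, we reach $\rho$ and $G_j=G_j[\rho]$ with $\rho\approx\prod G_j^{\theta_j}$ on $S$. Let $I=\int\rho$. If $g_j\ge0$ and $\int g_j\le1$, Hölder's inequality gives

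$$\int_S\prod g_j^{\theta_j}\lesssim\int\rho\prod\Big(\frac{g_j}{G_j}\Big)^{\theta_j}\le I^{\theta_0}\prod\Big(\int g_j\frac{\pi_{j*}\rho}{G_j}\Big)^{\theta_j}\lesssim I^{\theta_0}.$$

Thus $\mathcal N(S)\lesssim I^{\theta_0}$. In particular $\alpha^L\lesssim I$, so $\int G_j\lesssim I$.

Divide $S$ into boundedly many sets on which each $G_j\approx\lambda_j$ for a constant $\lambda_j$. One of them, $E$, has $\int_E\rho\approx I$. Then $|E|\approx I\prod\lambda_j^{-\theta_j}$ and $|\pi_jE|\lesssim I/\lambda_j$. Hence

$$I^{\theta_0}\lesssim|E|\prod|\pi_jE|^{-\theta_j}=V(E).\qquad\square$$

## 3. Boxes and their degeneration

Let $\psi(t,w)$ be a holomorphic map from a neighborhood of $0$ in $\mathbb C\times\mathbb C^N$ to $B$. Assume that $\psi(0,w)$ is a constant $z_0$, and that $\partial_w\psi$ has generic rank $n$. We call $\psi$ a *box centered at* $z_0$.

Let $a(\psi)$ be the largest integer such that $t^{a(\psi)}$ divides all $n\times n$ minors of $\partial_w\psi$. Define $a_j(\psi)$ in the same way from the $d_j\times d_j$ minors of $\partial_w(\pi_j\circ\psi)$, with $a_0=0$. For generic $w$, these integers are the lengths of the cokernels of the two matrices over $\mathcal O=\mathbb C[[t]]$. Since $\pi_j$ is a submersion, $a_j\le a$.

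For $f\not\equiv0$, let $m(\psi)$ be the largest integer such that $t^{m(\psi)}$ divides $f\circ\psi$. For an open set $U\subset B$, define

$$(3.1)\qquad\gamma_U(f)=\inf_\psi\frac{2}{m(\psi)}\sum_j\theta_j\big(a(\psi)-a_j(\psi)\big).$$

The infimum is over the boxes centered in $U$ with $m(\psi)>0$. It is $+\infty$ if there are none.

**LEMMA 3.1.** *If $\mathcal N(|f|^{-\delta}1_U)<\infty$, then $\delta\le\gamma_U(f)$.*

*Proof.* Let $E_t=\psi(t,\Delta)$, where $\Delta$ is a small closed polydisk and $t>0$ is small. Choose a minor of order $a$, and apply the area formula on a generic slice of $\Delta$ in the corresponding $n$ variables. The number of isolated points in a fibre is bounded, so $|E_t|\ge ct^{2a}$.

A definable section of $\Delta\to\pi_jE_t$ has an image of dimension at most $2d_j$, and hence of bounded $2d_j$-dimensional measure. The area formula on this image gives $|\pi_jE_t|\le Ct^{2a_j}$.

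Finally, $|f|\le Ct^m$ on $E_t$. By (2.3),

$$ct^{2\sum\theta_j(a-a_j)}\le\mathcal N(E_t)\le Ct^{m\delta}.$$

Let $t\to0$. $\square$

The next lemma is the central step. It replaces a box adapted to a deformation of $f$ by a box adapted to $f$ itself, without decreasing any of the fibres.

**LEMMA 3.2.** *Let $F(t,z)$ be holomorphic near $(0,z_0)$, with $F(0,\cdot)=f$. Let $\Phi$ be a box centered at $z_0$ which is a polynomial in $w$, and assume that $t^m$ divides $F(t,\Phi(t,w))$. Then there is a box $\psi$ centered at $z_0$ such that $t^m$ divides $f\circ\psi$ and*

$$(3.2)\qquad a(\psi)-a_j(\psi)\le a(\Phi)-a_j(\Phi)\quad\text{for all }j.$$

*Proof.* Write $a=a(\Phi)$ and $a_j=a_j(\Phi)$. Fix $M>\max(a,m)$, and let $\Lambda=\mathcal O/t^M\mathcal O$. The maps $f$ and $\pi_j$ act as polynomial maps on the affine space $z_0+t\Lambda^n$ of jets at $z_0$.

*The family of jets.* For $s\in\mathbb C$ and $w\in\Lambda^N$, put

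$$\Psi_s(w)=\Phi(st,w(t))\in z_0+t\Lambda^n.$$

This is a polynomial map of $(s,w)$. Let $Z$ and $Z_j$ be the Zariski closures of the images of $(s,\Psi_s(w))$ and $(s,\pi_j\Psi_s(w))$. They are irreducible.

The differential of $\Psi_s$ is the $\Lambda$-linear map with matrix $\partial_w\Phi(st,w(t))$. Its maximal minors are divisible by $t^a$, and one of them has order exactly $a$ if $s\neq0$ and $w$ is a generic constant. By the Smith normal form, the generic rank of this differential over $\mathbb C$ is $nM-a$. The same argument applies to $\pi_j\Psi_s$. Therefore

$$\dim Z=1+nM-a,\qquad\dim Z_j=1+d_jM-a_j.$$

*The limit.* The fibre of $Z$ over $s=0$ contains the constant jet $z_0$. Let $W$ be an irreducible component of this fibre. Since $s$ is nonconstant on $Z$ and on $Z_j$,

$$(3.3)\qquad\dim W=nM-a,\qquad\dim\pi_j(W)\le d_jM-a_j.$$

The congruence $F(st,z(t))\equiv0\pmod{t^m}$ is a closed condition on $(s,z)$, so it holds on $Z$. Hence $f(z(t))\equiv0\pmod{t^m}$ on $W$.

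*The new box.* Parametrize $W$ holomorphically near a smooth point by $\xi\in\mathbb C^{\dim W}$. Represent the jet with parameter $\xi$ by a polynomial $\psi(t,\xi)$ of degree less than $M$ in $t$. Then $\psi(0,\xi)=z_0$, and $t^m$ divides $f\circ\psi$.

Fix a generic $\xi$. Let $T\subset\Lambda^n$ be the tangent space of $W$ there, and let $R\subset\mathcal O^n$ be the module generated by the vectors $\partial\psi/\partial\xi_i$. The image of $R$ in $\Lambda^n$ contains $T$. Thus $R+t^M\mathcal O^n$ has colength at most $a$, and so contains $t^a\mathcal O^n$. As $a<M$, Nakayama's lemma gives $R\supset t^a\mathcal O^n$. In particular $\psi$ is a box.

Let $P_j:\mathcal O^n\to\mathcal O^{d_j}$ be the differential of $\pi_j$ along $\psi(\cdot,\xi)$. It is surjective, and its kernel $K_j$ is a direct summand of rank $n-d_j$. By (3.3), the kernel of $P_j$ on $T$ has dimension at least

$$(n-d_j)M-(a-a_j).$$

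Since $R\supset t^M\mathcal O^n$, this kernel lies in $(R\cap K_j)/t^MK_j$. Hence $K_j/(R\cap K_j)$ has length at most $a-a_j$. The exact sequence

$$0\to K_j/(R\cap K_j)\to\mathcal O^n/R\to\mathcal O^{d_j}/P_jR\to0$$

identifies this length with $a(\psi)-a_j(\psi)$. $\square$

## 4. Stability of fibre volumes

For a vector $Q$ of polynomials, $\|Q\|$ denotes the largest modulus of a coefficient.

**THEOREM 2.** *Assume $\theta_0>0$ and $0<\delta<\gamma_U(f)$. Let $K\subset U$ be a closed polydisk, $\mathcal E$ a definable family of subsets of $K$, and $d$ an integer. There is $\rho>0$ such that*

$$V(E)\le\alpha^\delta$$

*whenever $0<\alpha<\rho$, $\deg Q\le d$, $\|Q\|<\rho$, and $E\in\mathcal E$ is a set of positive measure on which $|f+Q|\le\alpha$.*

*Proof.* Suppose there is a sequence of counterexamples with $\alpha\to0$ and $Q\to0$. We omit the index of the sequence, and discard those $j$ for which $\theta_j=0$.

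Each ratio $|E|/|\pi_jE|$ is bounded above, and is therefore bounded below by a fixed power of $\alpha$. After passing to a subsequence, we can find $\eta>0$ and rational numbers $\beta_j$ with

$$(4.1)\qquad\frac{|E|}{|\pi_jE|}\ge\alpha^{\beta_j-5n\eta},\qquad\sum\theta_j\beta_j<\gamma_U(f).$$

In particular $|E|\ge\alpha^{\beta_0}$. Fix an integer $k$ with $k\eta>1+\beta_0+2n\eta$, and let $h$ be comparable to $\alpha^\eta$, with $1/h$ an integer.

*Polynomial charts.* Cover $E$ by boundedly many maps $\phi:(0,1)^{2n}\to E$ of bounded $C^{k+1}$ norm. Here $D$ will denote the real differential. For one of these maps, and one cube $q$ of side $h$,

$$\int_q|\det D\phi|\ge ch^{2n}|E|.$$

Let $G$ be a $2d_j\times2d_j$ minor of $D(\pi_j\circ\phi)$. The area formula on coordinate slices gives $\int|G|\le C|\pi_jE|$. Comparing $G$ with its Taylor polynomial on $q$, we get

$$\sup_q|G|\le C\big(h^{-2n}|\pi_jE|+h^k\big).$$

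Let $u$ be the center of $q$, and let $\Phi(w)$ be the Taylor polynomial of degree $k$ of $\phi(u+hw)$. On $I=[-\frac12,\frac12]^{2n}$ the two maps differ by $O(h^{k+1})$ in $C^1$. By the choice of $k$, we have $h^k=o(\alpha)$ and $h^k=o(h^{2n}|E|)$. Using (4.1), we obtain for small $\alpha$

$$(4.2)\qquad\sup_I|(f+Q)\circ\Phi|\le2\alpha,\qquad\sup_I|\det D\Phi|\ge\alpha^{\beta_j}\sup_I\big\|\wedge^{2d_j}D(\pi_j\circ\Phi)\big\|.$$

The nonconstant coefficients of $\Phi$ are $O(h)$. Along a subsequence, $\Phi$ tends to a constant $z_0\in K$.

*Passage to a box.* Near $(0,0,z_0)$, the conditions (4.2) and $\alpha>0$ define a subanalytic set of triples $(\alpha,Q,\Phi)$. By the curve selection lemma [1], it contains for small $t>0$ a real-analytic arc $(\alpha(t),Q_t,\Phi_t)$ issuing from $(0,0,z_0)$. Let $m$ be the order of $\alpha(t)$, and extend $Q_t$ and $\Phi(t,w)=\Phi_t(w)$ holomorphically to complex $t$ and $w\in\mathbb C^{2n}$.

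By the first inequality in (4.2), $t^m$ divides $(f+Q_t)\circ\Phi_t$ for $w\in I$, and hence for all $w$. The second inequality, with $j=0$, shows that $\Phi$ is a box.

Choose $w_0\in I$ at which all the real and complex minors under consideration have their generic order in $t$. Then

$$\frac{|\det D\Phi_t(w_0)|}{\|\wedge^{2d_j}D(\pi_j\circ\Phi_t)(w_0)\|}\ge ct^{m\beta_j}.$$

Consider the image of the unit ball of $\mathbb R^{2n}$ under $D\Phi_t(w_0)$. The left side above is comparable to the volume of the section of this ellipsoid by $\ker d\pi_j$. The ellipsoid is contained in the image of the unit ball of $\mathbb C^{2n}$ under $\partial_w\Phi(t,w_0)$, whose section has volume comparable to $t^{2(a(\Phi)-a_j(\Phi))}$. Consequently

$$(4.3)\qquad2\big(a(\Phi)-a_j(\Phi)\big)\le m\beta_j.$$

Apply Lemma 3.2 with $F=f+Q_t$. Since the $\theta_j$ are nonnegative, the resulting box gives $\gamma_U(f)\le\sum\theta_j\beta_j$. This contradicts (4.1). $\square$

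## 5. Stability for holomorphic functions

**THEOREM 3.** *Let $K\subset U$ be a closed polydisk, and let $0<\delta<\gamma_U(f)$. There are $\rho,C>0$ such that every holomorphic $g$ with $\sup_U|g-f|<\rho$ satisfies*

$$(5.13)\qquad\mathcal N(\{z\in K:|g(z)|\le\alpha\})\le C\alpha^\delta\qquad(\alpha>0).$$

*In particular, $c_{\mathcal N}(\log|f|)=\sup_{U\ni0}\gamma_U(f)$.*

*Proof.* Only small $\alpha$ need be considered. Assume first that $\theta_0>0$. Choose $\delta<\delta'<\gamma_U(f)$, then $\eta>0$ with $2n\eta/\tau\le\delta'-\delta$, and then $d>1/\eta$.

The sets $S=\{z\in K:|f+Q|\le\alpha\}$, with $\deg Q\le d$, form a definable family. For small $\alpha$ and $\|Q\|$ they satisfy $\mathcal N(S)\le\alpha^{\delta'}$. Otherwise Lemma 2.2, with $\delta'+\varepsilon<\gamma_U(f)$, would give sets contradicting Theorem 2.

Cover $K$ by $O(\alpha^{-2n\eta})$ balls of radius $\alpha^\eta$ centered in $K$. On each ball, $g$ differs by at most $\alpha$ from $f+Q$, where $Q$ is the Taylor polynomial of degree $d$ of $g-f$ at the center. Cauchy's estimates give $\|Q\|\le C\rho$. By subadditivity, the left side of (5.13) is at most $C\alpha^{\delta'-2n\eta/\tau}\le C\alpha^\delta$.

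Now let $\theta_0=0$, so that $\mathcal N$ is of type (1.3). Let $\mathcal N'$ be the norm with weights $\theta_j'=(1-\eta)\theta_j$ for $j\geq1$, and $\theta'_0=\eta$. Since $a\ge a-a_j$, its exponent (3.1) is at least $\gamma_U(f)$.

Let $S$ be the set in (5.13), and $S'$ its $\alpha$-neighborhood, on which $|g|\le C\alpha$. Given $g_j\ge0$ with $\int g_j\le1$, let $\tilde g_j$ be the average of $g_j$ over balls of radius $C\alpha$. Then $\int\tilde g_j\le1$ and $\tilde g_j\le C\alpha^{-2n}$. Hölder's inequality on balls of radius $\alpha$ gives

$$\int_S\prod(g_j\circ\pi_j)^{\theta_j}\le C\int_{S'}\prod(\tilde g_j\circ\pi_j)^{\theta_j}\le C\alpha^{-2n\eta}\mathcal N'(S').$$

Apply the first case to $\mathcal N'$ on a slightly larger polydisk, with $\eta$ so small that $\delta+2n\eta<\gamma_U(f)$. This proves (5.13).

The last assertion follows from Lemma 3.1 and dyadic summation of (5.13). $\square$

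*Proof of Theorem* 1(i). Choose $U$ and $\delta<\delta'<\gamma_U(f)$. Summing the estimate of Theorem 3 with exponent $\delta'$, we obtain

$$(5.14)\qquad\mathcal N\big(|g|^{-\delta}1_{K\cap\{|g|\le\alpha\}}\big)\le C\alpha^{\delta'-\delta},$$

uniformly for $g$ near $f$. For fixed $\alpha$, the function $\max(|g|,\alpha)^{-\delta}$ tends uniformly to $\max(|f|,\alpha)^{-\delta}$. Together these facts give convergence in the norm $\mathcal N$ on $K$. $\square$

For mixed norms we can also start from the mere finiteness of the norm.

**LEMMA 5.1.** *Let $K\subset B$ be a closed polydisk. If $|f|^{-\delta}\in L^{\mathbf p}(K)$, then $|f|^{-\delta_1}\in L^{\mathbf p}(K)$ for some $\delta_1>\delta$.*

*Proof.* Let $S_\alpha=\{z\in K:|f|\le\alpha\}$. Starting from $1_{S_\alpha}$, apply the operation $H\mapsto((H^{p_j})^*)^{1/p_j}$ in the variable $z_j$, for $j=r,\dots,1$. By (2.1), this gives a definable function $v(\alpha)$ with

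$$v(\alpha)\le\|1_{S_\alpha}\|_{\mathbf p}\le C_\eta v(\alpha)^{1-\eta}.$$

Dominated convergence shows that $\alpha^{-\delta}\|1_{S_\alpha}\|_{\mathbf p}\to0$. Since $v$ is definable, $v(\alpha)=O(\alpha^\beta)$ for some $\beta>\delta$. Take $\delta<\delta_1<\beta(1-\eta)$ and sum dyadically. $\square$

*Proof of the Main Theorem*, (i). Choose polydisks with $B'\Subset U\Subset B$. Lemmas 5.1 and 3.1 give $\delta<\gamma_U(f)$. The argument using (5.14) now applies. $\square$

To see that the condition on $\mathbf p$ is necessary, suppose $p_j<p_{j+1}$. Let $x$ be a coordinate of $z_j$ and $y$ a coordinate of $z_{j+1}$, and choose $2/p_{j+1}<\delta<2/p_j$. Then $|x|^{-\delta}\in L^{\mathbf p}$. For $c\ne0$, the integral of $|x-cy|^{-\delta p_{j+1}}$ in $y$ diverges for all small $x$. Thus $|x-cy|^{-\delta}$ is not in $L^{\mathbf p}$ on any neighborhood of $0$, and both (i) and (ii) fail.

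## 6. Stability for plurisubharmonic functions

We prove part (ii) of both theorems, following the approximation scheme of Demailly and Kollár [5]. Mixed norms satisfy (1.4) with $\kappa=1/p_1$.

We use the Ohsawa–Takegoshi theorem [12] in the following form. If $u$ is plurisubharmonic on a bounded polydisk $B$ and $b\in B$, there is a holomorphic $g$ on $B$ with

$$\int_B|g|^2e^{-2u}\le1,\qquad|g(b)|\ge ce^{u(b)},$$

where $c>0$ depends only on $B$.

Shrinking $B$ and subtracting a constant, we may assume $\varphi_\nu\le0$. Choose $\delta<\delta'<\delta''<\delta_1$ and polydisks $K\subset U\Subset U'\Subset B$ centered at $0$, with $K$ closed and $\mathcal N(e^{-\delta_1\varphi}1_U)<\infty$. Let $\eta=1-\delta'/\delta''$, and fix $m$ with $2m\eta\kappa\ge\delta'$.

It suffices to prove convergence along a subsequence of any given subsequence. We may therefore assume that $\varphi_\nu\to\varphi>-\infty$ on a set $X$ of full measure. Choose points $b_k\in X$ such that the pairs $(b_k,\varphi(b_k))$ are dense in the graph of $\varphi|_X$.

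Let $g_{\nu,k}$ be given by the extension theorem for $u=m\varphi_\nu$ and $b=b_k$. These functions are bounded in $L^2(B)$. After a diagonal extraction, $g_{\nu,k}\to g_k$ locally uniformly for every $k$, and $|g_k(b_k)|\ge ce^{m\varphi(b_k)}$.

By the strong Noetherian property, finitely many functions $g_1,\dots,g_J$ generate on $U'$ the ideal sheaf generated by all the $g_k$. Put $G=(g_1,\dots,g_J)$ and $G_\nu=(g_{\nu,1},\dots,g_{\nu,J})$. The $g_k$ are uniformly bounded on $U'$. Cartan's Theorem B and the open mapping theorem therefore give $|g_k|\le C|G|$ on $U$, with $C$ independent of $k$. By the choice of the $b_k$,

$$e^{m\varphi}\le C|G|\quad\text{almost everywhere on }U.$$

Lemma 3.1 yields $\gamma_U(G)\ge\delta_1/m$. Theorem 3 thus applies to $G_\nu$, for large $\nu$, with exponent $\delta''/m$. Now

$$\{e^{\varphi_\nu}\le\alpha\}\subset\{|G_\nu|\le\alpha^{m(1-\eta)}\}\cup\{|G_\nu|^2e^{-2m\varphi_\nu}\ge\alpha^{-2m\eta}\},$$

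and the last set has measure at most $J\alpha^{2m\eta}$. Using (1.4), we conclude that for large $\nu$

$$(6.1)\qquad\mathcal N(K\cap\{e^{\varphi_\nu}\le\alpha\})\le C\alpha^{\delta'}.$$

The same bound holds for $\varphi$. As in (5.14), the parts of $e^{-\delta\varphi_\nu}$ and $e^{-\delta\varphi}$ above the height $\alpha^{-\delta}$ have norm $O(\alpha^{\delta'-\delta})$ on $K$. The truncations at that height are bounded and converge in measure, so by (1.4) they converge in the norm $\mathcal N$. This completes the proofs of the Main Theorem and of Theorem 1. $\square$

*Remark.* For plurisubharmonic functions, and for the norms (1.3), we have assumed that $\delta$ is strictly below the critical exponent. We do not prove an analogue of Lemma 5.1 in those cases.

## 7. Uniform estimates for distribution functions

We return to the intermediate integrals (1.2).

**THEOREM 4.** *Let $f(x,y)$ be holomorphic on a polydisk $B_1\times B_2$, and let $b\ge1$ be a real number. Assume that $\int_{B_2}|f(\cdot,y)|^{-\delta}dV(y)\in L^b(B_1)$. For $B_i'\Subset B_i$, put $T_g(x)=\int_{B_2'}|g(x,y)|^{-\delta}dV(y)$. Then $g\mapsto T_g\in L^b(B_1')$ is continuous at $f$, and*

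$$|\{x\in B_1':T_g(x)>\lambda\}|\le C\lambda^{-b}$$

*uniformly for holomorphic $g$ with $\sup|g-f|$ small. For every $0<b<1$ the statement is false.*

*Proof.* Apply the Main Theorem with $\mathbf p=(b,1)$, and then Chebyshev's inequality. For $b<1$, use the example at the end of Section 5. $\square$

Over the reals, the critical exponent is unstable already for $r=1$, by Varchenko's example [19]. The complex exponent nevertheless gives uniform bounds, even for perturbations of finite smoothness.

**THEOREM 5.** *Assume that $f$ and the $\pi_j$ are real on $\mathbb R^n$. Let $\mathcal N_{\mathbb R}$ be the norm* (1.1) *or* (1.3) *formed with real variables, under the same conditions on the exponents. Let $0<\delta<\frac12c_{\mathcal N}(\log|f|)$. There are cubes $K\Subset K'$ centered at $0\in\mathbb R^n$, an integer $\ell$, and $\rho,C>0$, such that*

$$\mathcal N_{\mathbb R}(\{x\in K:|g(x)|\le\alpha\})\le C\alpha^\delta\qquad(\alpha>0)$$

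*for all $g$ with $\|g-f\|_{C^\ell(K')}<\rho$.*

*Proof.* Section 2 applies to real variables without change. In the proof of Theorem 2, take $E\subset\mathbb R^n$, charts on $(0,1)^n$, and minors of size $d_j$. The real minors are then the restrictions of the complex ones. No comparison of ellipsoids is needed, and (4.3) becomes

$$a(\Phi)-a_j(\Phi)\le m\beta_j.$$

Lemma 3.2 gives $\gamma_U(f)\le2\sum\theta_j\beta_j$. Thus Theorem 2 holds for real sets when $\delta<\gamma_U(f)/2$. The proof of Theorem 3 uses only that $g-f$ is small in $C^{d+1}$, so it applies with $\ell=d+1$. $\square$
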